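# A zero–infinity law for the Hausdorff measures of the set of nonergodic directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung, Hubert and Masur proved that the nonergodic directions of a rectangular billiard with a barrier form a set of Hausdorff dimension $0$ or $\frac12$, according to the behaviour of a Pérez Marco series. We determine the Hausdorff measure of this set with respect to a gauge function $h$. It is zero or infinite according to an explicit convergence test. No regularity is required of $h$ if $h(t)\ge t^a$ for some $a<\frac12$, and a mild monotonicity or concavity assumption suffices otherwise. In particular, we find the exact arithmetic condition for the set to have positive logarithmic capacity, and the critical gauge for a Diophantine barrier. The results hold for arbitrary irrational slits and for cyclic covers of every degree.

## 1. Introduction

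Veech's minimal, non-uniquely ergodic skew products [Ve] can be realized by billiards in a table $P_\lambda$. This is a $\frac12\times1$ rectangle with a horizontal barrier of length $\frac{1-\lambda}2$ attached at the middle of a vertical side. The table unfolds to a double cover of the square torus branched over two points.

Masur [Ma] bounded the Hausdorff dimension of the nonergodic directions of any translation surface by $\frac12$. Cheung [Ch1] showed that $P_\lambda$ attains this bound for Diophantine $\lambda$, and Boshernitzan, in an appendix to [Ch1], obtained dimension $0$ for a residual set of $\lambda$. Cheung, Hubert and Masur [CHM] settled all irrational $\lambda$. If $q_k$ are the denominators of its convergents, the dimension is $\frac12$ when
$$\sum_k\frac{\log\log q_{k+1}}{q_k}<\infty,$$
and $0$ otherwise. Wei [We] extended the dichotomy to slits of irrational slope. The value $\frac12$ has also been obtained on eigenform loci by Wei and Yang [WY], and on almost every surface of every stratum of genus at least two by Gottlieb Fenves [GF].

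These theorems concern dimension. They do not say how small the set is when its dimension is $0$, or what its exact size is when the dimension is $\frac12$. We answer both questions with a law of the kind Jarník proved for well approximable numbers.

Fix $d\ge2$ and $z\in[0,1)^2\setminus\mathbb Q^2$. Let $X$ consist of $d$ copies of $\mathbb R^2/\mathbb Z^2$ glued cyclically along the segment $[0,z]$. Let $\mathrm{NE}$ be the set of directions in which area is not ergodic, and let $\mathrm{NUE}\supset\mathrm{NE}$ be the set of directions that are not uniquely ergodic. Write $\|\cdot\|$ for the sup-distance to $\mathbb Z^2$ and put
$$Q(T)=\min\{q\ge1:\|qz\|\le e^{-T}\}.$$
The successive values $q_k$ of $Q$ are the best approximation denominators of $z$. The table $P_\lambda$ is the case $d=2$, $z=(\lambda,0)$, and the $q_k$ then have their previous meaning.

A *gauge* is a continuous increasing function $h$ with $h(0)=0$. We write $\mathcal H^h$ for the associated Hausdorff measure and set
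$$\varphi(T)=-\log h(e^{-2T}),\qquad s(T)=\sqrt{T\log T}.$$
Thus $\varphi(T)=T$ corresponds to $h(t)=\sqrt t$.

**Theorem 1.1.** *Suppose that $\psi(T)=T-\varphi(T)$ satisfies $0\le\psi(T)\le C\psi(T')$ for all large $T\le T'$. Choose $\tau_0$ large and define*
$$\tau_{n+1}=\varphi^{-1}(\tau_n)+s(\tau_n),\qquad N_h(T)=\#\{n:\tau_n\le T\}.$$
*If*
$$\sum_k\frac{N_h(\log q_{k+1})}{q_k}<\infty,\tag{1.1}$$
*then $\mathrm{NE}$ meets every arc in a set of infinite, non-$\sigma$-finite $\mathcal H^h$ measure. Otherwise $\mathcal H^h(\mathrm{NUE})=0$.*

The hypothesis holds for every gauge with $h(t)\ge t^a$ near $0$ for some $a<\frac12$, since then $\psi(T)\asymp T$.

For gauges below $\sqrt t$, put
$$F(x,Q)=\frac{x}{Q\log\bigl(1+1/(Qx^2)\bigr)},\qquad F(0,Q)=0 .$$

**Theorem 1.2.** *Suppose that $\chi(T)=\varphi(T)-T$ is nonnegative, nondecreasing and concave for large $T$, with right derivative $\chi'$. If*
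$$\sum_k\frac1{q_k}\sqrt{\frac{\log q_{k+1}}{\log\log q_{k+1}}}<\infty
\quad\text{and}\quad
\int^\infty F\bigl(\chi'(T),Q(T)\bigr)\,dT<\infty,\tag{1.2}$$
*then $\mathrm{NE}$ meets every arc in a set of infinite, non-$\sigma$-finite $\mathcal H^h$ measure. Otherwise $\mathcal H^h(\mathrm{NUE})=0$.*

In each of the following cases $\mathcal H^h(\mathrm{NE})$ is infinite if $\sum_kW(q_{k+1})/q_k$ converges, and zero otherwise. Here $L=\log(1/t)$, and $\log^*q$ is the number of logarithms needed to bring $q$ below $1$.

| $h(t)$ | range | $W(q)$ |
|---|---|---|
| $L^{-a}$ | $a>0$ | $\log^*q$ |
| $\exp(-L^a)$ | $0<a<1$ | $\log\log\log q$ |
| $t^a$ | $0<a<\frac12$ | $\log\log q$ |
| $\sqrt t\,\exp(L^a)$ | $\frac12<a<1$ | $(\log q)^{1-a}$ |
| $\sqrt t\,\exp(\pm L^a)$ | $0\le a\le\frac12$ | $(\log q/\log\log q)^{1/2}$ |
| $\sqrt t\,\exp(-L^a)$ | $\frac12<a<\frac23$ | $(\log q)^a/\log\log q$ |

The third row is the dichotomy of [CHM] and [We].

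After multiplying $h$ by a constant, the theorems cover every logarithmico-exponential gauge, except those with $h(t)\le t^a$ for some $a>\frac12$. For these the measure vanishes by comparison. We give no criterion for gauges that oscillate about $\sqrt t$.

### 1.1. Sketch of the measure $0$ case

A non-uniquely ergodic direction is approximated by an alternating chain of loops and slits with summable cross-products. A step of the chain that is too long confines the direction to a very short interval. Counting chains shows that, outside a null set, about $N_h(T)$ steps are needed to reach length $e^T$. Each of them contributes at least $1/(2Q(T))$ to the sum of the cross-products. Below $\sqrt t$ we also weight chains by their cross-products, and this produces $F$.

### 1.2. Sketch of the measure $\infty$ case

As in [Ch1, CHM], we build a tree whose branches converge to nonergodic directions. Those constructions prescribe the lengths at each generation. We spread the mass over many possible lengths, which gains a factor of order $\delta S^2$ in a step with cross-product $\delta$ and logarithmic length of order $S$.

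To keep this gain, we may lose only a bounded factor in most steps. So we usually hold $\delta$ fixed, which is always possible, and lower it only rarely. The only obstruction to lowering it is a single vector, and the branch can be steered away from that vector.

### 1.3. Capacity and the critical gauge

We record the consequences at the two ends of the scale.

**Corollary 1.3.** *$\mathrm{NE}$ has positive logarithmic capacity if and only if $\sum_k(\log^*q_{k+1})/q_k<\infty$.*

For example, if $q_{k+1}\asymp\exp\exp q_k$, the dimension is $0$ but the capacity is positive.

**Corollary 1.4.** *Suppose $\log q_{k+1}=O(\log q_k)$, and let $\chi$ be as in Theorem 1.2. Then $\mathcal H^h(\mathrm{NE})$ is infinite if $\int^\infty\chi'(T)^3\,dT<\infty$, and zero otherwise. In particular, for*
$$h(t)=\sqrt t\,\exp\bigl(-L^{2/3}(\log L)^{-a}\bigr)$$
*the measure is infinite when $a>\frac13$ and zero when $a\le\frac13$.*

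## 2. Loops, slits, and lattice points

We write $|x|$ for Euclidean length and $x\times x'$ for the determinant. Directions are points of $\mathbb{RP}^1$ with the angle metric. A *loop* is a primitive vector of $\mathbb Z^2$, and a *slit* is a vector of $z+\mathbb Z^2$. Implied constants may depend on $d$, $z$ and $h$.

**Lemma 2.1.** *Let $N$ be nondecreasing, with $N(T)=O(T)$ and $N(2T)=O(N(T))$. Then $\int^\infty dN(T)/Q(T)$ and $\sum_kN(\log q_{k+1})/q_k$ converge or diverge together.*

*Proof.* Put $t_k=-\log\|q_kz\|$, so that $Q=q_k$ on $(t_{k-1},t_k]$. The standard bounds $1/(2q_{k+1})\le\|q_kz\|\lesssim q_{k+1}^{-1/2}$ give $t_k\asymp\log q_{k+1}$. The $q_k$ grow at least exponentially [La]. The integral is $\sum(N(t_k)-N(t_{k-1}))/q_k$, and
$$\sum N(t_{k-1})/q_k\lesssim\sum(\log q_k)/q_k<\infty.\qquad∎$$

In the setting of Theorem 1.1, let $g(T)=\psi(\varphi^{-1}(T))+s(T)$. Then $\tau_{n+1}=\tau_n+g(\tau_n)$, and
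$$s(T)\le g(T)\le Cg(T')\qquad(T\le T'),\tag{2.1}$$
where we may assume $C\ge1$. It follows that $N_h(2T)\lesssim N_h(T)$ and that
$$n\lesssim\int_{\tau_0}^{\tau_n}\frac{dT}{s(T)}\lesssim\frac{s(\tau_n)}{\log\tau_n}.\tag{2.2}$$
By Lemma 2.1, condition (1.1) is equivalent to $\sum1/Q(\tau_n)<\infty$.

For $h=\sqrt t$ we have $N_h(T)\asymp\sqrt{T/\log T}$. So the first condition in (1.2) is (1.1) for this gauge, and it is equivalent to $\int^\infty dT/(Qs)<\infty$.

We use the following standard fact. A symmetric convex region containing two independent integer points contains $O(\text{area})$ integer points. Hence any symmetric convex region contains at most $2+O(\text{area})$ primitive points. The next lemma is a variant of the lower bounds in [Ch1, Ch2], in which the width of the box is not enlarged.

**Lemma 2.2.** *There is an absolute constant $K$, a power of $2$, with the following property. Let $\rho\in\mathbb R$, and let $r,M>0$ with $rM$ large. Suppose two independent integer points $(a,m)$ satisfy $|m\rho-a|\le r$ and $|m|\le M/2$. Then $\gtrsim rM$ primitive points satisfy*
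$$r/K\le|m\rho-a|\le r,\qquad M/K\le m\le M.$$

*Proof.* Let $\mathcal B=\{|m\rho-a|\le r,\ |m|\le M\}$. Its successive minima $\lambda_1\le\lambda_2\le1$ are attained by a basis $e_1,e_2$, and $\lambda_1\lambda_2\le1/(rM)$ by Minkowski's theorem. We claim that $\mathcal B$ contains $\gtrsim rM$ primitive points.

If $\lambda_2\le\frac12$, take $ie_1+je_2$ with $i,j$ coprime, $1\le i\le1/(2\lambda_1)$ and $1\le j\le1/(2\lambda_2)$.

Otherwise $\lambda_1\le2/(rM)$. The convex set $\mathcal B\cap\{|m|\le M/2\}$ contains $\pm e_1$ and an independent integer point. The triangle they span contains an integer point $e$ with $|e\times e_1|=1$. Choose the sign of $e_1$ so that the product of the values of $m\rho-a$ at $e$ and $e_1$ is nonpositive. Then the points $e+ie_1$ with $0\le i\le1/(2\lambda_1)$ are primitive and lie in $\mathcal B$. This proves the claim.

The parts of $\mathcal B$ where $|m\rho-a|<r/K$ or $|m|<M/K$ contain at most $4+O(rM/K)$ primitive points. Take $K$ large and use the symmetry of $\mathcal B$. ∎

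The next statement is the Masur–Smillie criterion [MS] in the form used in [Ch1, CHM].

**Lemma 2.3.** *Let $w_j\in z+d\mathbb Z^2$, and let $v_j$ be loops with $0<|w_j\times v_j|<1$ and $w_{j+1}-w_j\in d\mathbb Zv_j$. If $\sum|w_j\times v_j|<\infty$ and $w_j\times\theta\to0$ for a unit vector $\theta$, then $\theta\in\mathrm{NE}$.*

*Proof.* The segments $w_j$ and $w_{j+1}$ are embedded arcs crossing the same cylinder of the torus, which has direction $v_j$ and area $|w_j\times v_j|$. Each is homologous to $[0,z]$ modulo $d$, so its preimage cuts $X$ into $d$ sheets of area one.

Choose a sheet $E_j$ for each $w_j$ so that $E_j$ and $E_{j+1}$ agree over the complement of that cylinder. Then $\operatorname{area}(E_j\triangle E_{j+1})\le2|w_j\times v_j|$, so $E_j$ converges in measure to a set $E$ of area one. The flux through $\partial E_j$ is $O(|w_j\times\theta|)$, so $E$ is invariant. ∎

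For the converse, define the *level* of a vector $x$ to be $\lceil\log(3|x|)\rceil$. A *chain* is a finite or infinite sequence $v_0,w_1,v_1,\dots$ of loops $v_j$ and slits $w_j$, of levels $T_j$ and $U_j$, with the following properties:

- $T_0$ exceeds a large fixed constant, $T_{j-1}<T_j$, and $T_{j-1}-2\le U_j\le T_j$;
- $v_{j-1}$ and $v_j$ are independent;
- $\varepsilon_j:=|v_{j-1}\times w_j|+|w_j\times v_j|<\frac12$.

An infinite chain *belongs to* $\theta$ if $\sum\varepsilon_j<\infty$ and, for any two consecutive terms $x,x'$, the angle between $x$ and $\theta$ is at most $1/(|x||x'|)$.

For $P_\lambda$, the next result is essentially due to Cheung and Eskin [CE]. We derive it from Treviño's criterion [Tr]: a direction on a compact translation surface is uniquely ergodic if the square of the flat systole has infinite integral along the corresponding Teichmüller ray.

**Proposition 2.4.** *For all but countably many $\theta\in\mathrm{NUE}$, some chain belongs to $\theta$.*

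*Proof.* Assume that the unit vector $\theta$ is parallel to no loop or slit. Put
$$\|x\|_t=\max(e^t|x\times\theta|,\ e^{-t}|x\cdot\theta|),$$
and let $\ell(t)$ be the least norm of a loop or slit. The systole is at least the length of the shortest saddle connection, hence at least $\ell(t)$. So $\int_0^\infty\ell^2<\infty$. As $\log\ell$ is Lipschitz, $\ell(t)\to0$.

For large $t$ we follow one vector at a time.

- A slit $w$ is followed while all loops have norm greater than $2\|w\|_t$.
- A loop $v$ is followed while all slits have norm greater than $\|v\|_t/4$.

When equality first occurs, we switch to the vector that attains it. We begin with the shortest slit if it qualifies, and with the shortest loop otherwise.

A slit being followed is the shortest vector of all, because two slits differ by a nonzero integer vector. A loop being followed has norm at most $4\ell(t)$, because two independent loops cannot both be short. Every fixed vector eventually becomes long, so there are infinitely many switching times $t_i$. Between consecutive ones, the ratio of the shortest loop to the shortest slit passes between $2$ and $4$. The $t_i$ are therefore uniformly separated, and $\sum\ell(t_i)^2<\infty$.

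Just before a switch from $x$ to $x'$, the ratio $\|x'\|_t/\|x\|_t$ is strictly decreasing. So $x$ is expanding and $x'$ is contracting. In particular, successive loops are independent. At the switch both norms are at most $4\ell(t_i)$, and hence
$$|x\times x'|+|x\times\theta|\,|x'|\lesssim\ell(t_i)^2,\qquad|x|\le5|x'|.$$
This gives $\sum\varepsilon_j<\infty$ and, for large $j$, the bound on the angles.

Finally, the identity
$$(v_{j-1}\times v_j)w_j=(v_{j-1}\times w_j)v_j-(v_j\times w_j)v_{j-1}$$
yields $|w_j|\le2\varepsilon_j|v_j|$ for large $j$. The conditions on the levels follow after we discard finitely many terms. ∎

## 3. Hausdorff measure $0$

**Lemma 3.1.** *(i) In any chain, $\varepsilon_j\ge1/(2Q(T_j))$.*

*(ii) A loop of level $T$ can be followed in a chain by $O(e^{U-T})$ slits of level $U$. It can be followed by $O(\varepsilon(T'-T)e^{T'-T})$ pairs $(w_j,v_j)$ with $T_j=T'$ and $\varepsilon_j\le\varepsilon$.*

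*Proof.* (i) Let $q=Q(T_j)$. Write $qw_j=P+e$, with $P\in\mathbb Z^2\setminus\{0\}$ and $|e|\le\sqrt2e^{-T_j}$. For one of the loops $v\in\{v_{j-1},v_j\}$ we have $P\times v\ne0$. Thus $1\le q\varepsilon_j+\sqrt2/3$.

(ii) The slits $w$ with $|v\times w|<\frac12$ form a progression with difference $v$. This gives the first count. Given $w$, the next loop lies in
$$\{x:|x|\le e^{T'},\ |w\times x|\le\varepsilon\}.$$
This region has area $O(\varepsilon e^{T'-U})$. If a next loop exists, the region contains it and the independent vector $v$, so it contains $O(\varepsilon e^{T'-U})$ integer points. Multiply the two counts and sum over $U$. ∎

There are countably many choices of $v_0$, so we fix one.

**Lemma 3.2.** *Let $\Gamma$ be a function on the finite chains $c=(v_0,\dots,v_n)$ such that $p(c)=e^{-T_n-\Gamma(c)}$ is summable over all of them. For $\theta$ outside an $\mathcal H^h$-null set, every chain that starts at $v_0$ and belongs to $\theta$ satisfies, for all large $n$,*
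$$\varphi\Bigl(\frac{T_n+U_{n+1}}2\Bigr)\le T_n+\Gamma_n,\tag{3.1}$$
$$\varphi\Bigl(\frac{U_{n+1}+T_{n+1}}2\Bigr)\le U_{n+1}+\Gamma_n+2\log(U_{n+1}-T_n+3).\tag{3.2}$$
*Here $\Gamma_n=\Gamma(v_0,\dots,v_n)$.*

*Proof.* If (3.1) fails, then $e^{-T_n-U_{n+1}}<h^{-1}(p(c))$. So $\theta$ lies within $O(h^{-1}(p(c)))$ of the direction of $v_n$. That neighbourhood is covered by $O(1)$ intervals of $h$-size $p(c)$, and the Hausdorff–Cantelli lemma applies.

For (3.2), argue in the same way with the direction of $w_{n+1}$ and the weight
$$p(c)\,e^{T_n-U_{n+1}}(U_{n+1}-T_n+3)^{-2}.$$
These weights are summable by Lemma 3.1(ii). ∎

*Proof of the measure $0$ part of Theorem 1.1.* By Lemma 3.1, there are at most $(C_1T^2)^ne^T$ chains with $n$ steps and $T_n=T$, for a constant $C_1$. So we may take $\Gamma=5n\log T_n$. Outside a null set, consecutive levels $x,x'$ in the $n$th step then satisfy
$$\varphi\Bigl(\frac{x+x'}2\Bigr)\le y,\qquad y=x+O(n\log x).$$

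Suppose $x\le\tau_m$ with $m\ge n$. By (2.2), $y\le\tau_m+O(s(\tau_m))\le\tau_{m'}$ for some $m'=m+O(1)$. Since $\varphi^{-1}(y)\le y+g(y)$, (2.1) gives
$$x'\le\tau_{m'}+O(g(\tau_{m'}))\le\tau_{m+O(1)}.$$
By induction, $T_n\le\tau_{An}$ for all large $n$ and some integer $A$. Lemma 3.1(i) now gives
$$\sum_n1/Q(\tau_{An})\lesssim1+\sum_n\varepsilon_n<\infty.$$
As $Q$ is monotone, this implies (1.1). If (1.1) fails, no direction outside the null set has a chain. Proposition 2.4 completes the proof. ∎

*Proof of the measure $0$ part of Theorem 1.2.* If the series in (1.2) diverges, apply Theorem 1.1 to $\sqrt t\ge h(t)$.

Suppose instead that the integral diverges. Then $\chi'>0$. Put
$$u=\frac1{Q\chi'^2},\qquad\beta=Q\log(1+u).$$
The function $\beta(T)$ is nondecreasing, and $F(\chi',Q)=\chi'/\beta$. For a large constant $A\ge8$, take
$$\Gamma=\tfrac12\chi(T_n)+AB_n,\qquad B_n=\sum_{j\le n}\beta(T_j)\varepsilon_j.$$

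To check summability, extend a chain by one step from level $T$ to level $T'$. Group the extensions according to $\varepsilon/2<\varepsilon_j\le\varepsilon$, where $\varepsilon$ is a power of $2$. By Lemma 3.1(i), $\varepsilon\ge1/(2Q(T'))$. With all functions evaluated at $T'$,
$$\sum_\varepsilon\varepsilon e^{-A\beta\varepsilon/2}\lesssim\frac{e^{-\beta/Q}}{A\beta}=\frac1{AQ(1+u)\log(1+u)}\le\frac{\chi'^2}A.$$
Write $D=\chi(T')-\chi(T)$, which is at least $(T'-T)\chi'(T')$ by concavity. By Lemma 3.1(ii), the total weight of the extensions, divided by the weight of the chain, is
$$\lesssim\frac1A\sum_{T'>T}(T'-T)\chi'(T')^2e^{-D/2}\lesssim\frac1A\sum_{T'>T}\chi'(T')e^{-D/4}\le\frac4A.$$
For large $A$ this ratio is at most $\frac12$, so Lemma 3.2 applies.

Recall that $\varphi(T)=T+\chi(T)$ and that $\chi'$ is bounded. Inequality (3.1) gives $\chi(T_n)\le\Gamma_n+O(1)$, and hence $\Gamma_n\lesssim1+B_n$. Then (3.1) and (3.2) give $T_{n+1}-T_n\lesssim1+B_n$, so that $\chi(T_{n+1})\lesssim1+B_n$. Thus, for all $T$ beyond some $T_*$,
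$$\chi(T)\lesssim1+\sum_{T_j\le T}\beta(T_j)\varepsilon_j.$$
Writing $1/\beta=\int_\beta^\infty r^{-2}dr$ and using the monotonicity of $\beta$, we obtain
$$\int_{T_*}^\infty\frac{\chi'}\beta\,dT\lesssim\int_{\beta(T_*)}^\infty\Bigl(1+\sum_{\beta(T_j)\le r}\beta(T_j)\varepsilon_j\Bigr)\frac{dr}{r^2}\le\frac1{\beta(T_*)}+\sum_j\varepsilon_j<\infty.$$
This is a contradiction. So no direction outside the null set has a chain. ∎

## 4. Cantor set construction

From now on $T$ denotes $\log|v|$, and it is always taken sufficiently large. Let $\delta_0=1/(16K)$. A *node* is a loop $v$ with a *label* $\delta$, a power of $2$ in $[1/T,\delta_0]$, such that
$$y:=\operatorname{dist}(z\times v,d\mathbb Z)\in[\delta/K,\delta].$$
Let $I(v)$ be the closed interval of radius $\delta|v|^{-2}$ about the direction of $v$.

### 4.1. Children

Choose $w\in z+d\mathbb Z^2$ with $|w\times v|=y$. We can arrange that
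$$w=\alpha v+yu,\qquad0\le\alpha<d,$$
where $(v,u)$ is a basis of $\mathbb Z^2$ and $|u|\le|v|$. Put
$$w_b=w+dbv,\qquad\rho_b=(\alpha+db)/y.$$
For $v'=av+mu$ we have
$$v'=\frac my\,w_b+(a-m\rho_b)v,\qquad|w_b\times v'|=y|m\rho_b-a|.\tag{4.1}$$

Fix a *size* $S\ge T^{1/4}$ and a new label $\delta'\in[1/T,\delta]$. Call $b$ *admissible* if two independent integer points satisfy $|m\rho_b-a|\le\delta'/y$ and $|m|\le e^{11S}$. When $\delta'=\delta$, every $b$ is admissible, as the points $(1,0)$ and $(\lfloor\rho_b\rfloor,1)$ show.

A *step of size $S$* produces children $v'=av+mu$ by choosing, in turn:

1. a power $B$ of $2$ in $[e^S,e^{2S}]$;
2. a power $M$ of $2K$ in $[e^{20S},e^{21S}]$;
3. an admissible $b\in[B,2B)$;
4. a point $(a,m)$ supplied by Lemma 2.2 for $\rho=\rho_b$ and $r=\delta'/y$.

By (4.1), each child is a node with label $\delta'$. Let $J_b$ be the interval of radius $y/(10|w_b|^2)$ about the direction of $w_b$, and let $2J_b$ be the concentric interval of twice that radius.

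**Lemma 4.1.** *(i) Every child satisfies $|v'|\asymp BM|v|/y$ and $20S\le T'-T\le24S$, where $T'=\log|v'|$.*

*(ii) The intervals $2J_b$ are disjoint, and $I(v')\subset J_b\subset I(v)$.*

*(iii) The intervals of distinct children are at least $e^{-2(T+25S)}$ apart.*

*Proof.* We have $|w_b|\sim db|v|$ and, by (4.1), $|v'|\sim m|w_b|/y$. Since $\log(1/y)=o(S)$, this gives (i).

The directions of the $w_b$ vary monotonically with $b$, and $|w_b\times w_{b+1}|=dy$. So the $2J_b$ are disjoint. The inclusions in (ii) follow from
$$|v\times w_b|=y,\qquad|w_b\times v'|\le\delta',\qquad|w_b|\ge e^S|v|,\qquad|v'|\ge e^{19S}|w_b|.$$

For children with different $b$, (iii) follows from (ii). Let $v',v''$ have the same $b$, with $|v'|\le|v''|$. If $|v''|\le4K|v'|$, their directions differ by at least $1/(4K|v'|^2)$, because they are distinct loops. If $|v''|>4K|v'|$, the sines of their angles with $w_b$ are respectively at least $\delta'/(K|w_b||v'|)$ and at most a quarter of that. Their directions then differ by more than $|v'|^{-2}$. Both intervals have radius at most $1/(16K|v'|^2)$, so (iii) follows. ∎

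### 4.2. The measure

Consider an infinite tree built by such steps. Give its root mass $1$, and divide the mass of each node by making the four choices uniformly, one after another. This defines a probability measure $\mu$ on the Cantor set $\mathcal C$ determined by the intervals $I(v)$. Define $G(v)$ by
$$\mu(I(v))=e^{-T-G(v)}.$$

Suppose that a step of size $S$ uses at least $pB$ values of $b$ for every $B$. There are $\asymp S^2$ choices of $(B,M)$, and $\gtrsim\delta'M/y$ choices of $(a,m)$. Lemma 4.1(i) therefore gives
$$G(v')-G(v)\ge\log(p\,\delta'S^2)-O(1).\tag{4.2}$$
We call the left side the *gain* of the step.

**Lemma 4.2.** *Suppose that the labels are summable along every branch, and that the step at $v$ has size at most $S(v)$. Suppose also that*
$$T+G(v)-\varphi(T+25S(v))\longrightarrow\infty\tag{4.3}$$
*uniformly as the generation of $v$ tends to infinity. Then $\mathcal C\subset\mathrm{NE}$, and $\mathcal H^h$ is infinite and not $\sigma$-finite on $\mathcal C$.*

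*Proof.* Along a branch with limit $\theta$, let $w_j$ be the slit used to produce $v_j$. Both $w_j\times v_j$ and $w_{j+1}\times v_j$ equal the smallest representative of $z\times v_j$ modulo $d$. So $w_{j+1}-w_j\in d\mathbb Zv_j$. Also $|w_j\times\theta|\le1/|w_j|$ by Lemma 4.1(ii). Hence Lemma 2.3 applies.

The measure $\mu$ has no atoms. Let $J$ be an interval with $\mu(J)>0$, and let $v$ be the last node with $J\cap\mathcal C\subset I(v)$. Then $J$ meets the intervals of two children of $v$. By Lemma 4.1(iii),
$$h(|J|)\ge e^{-\varphi(T+25S(v))},\qquad\text{while}\qquad\mu(J)\le e^{-T-G(v)}.$$
By (4.3), $\mu(J)=o(h(|J|))$ uniformly as $|J|\to0$. Every set of finite $\mathcal H^h$ measure is therefore $\mu$-null. ∎

## 5. Lowering the cross-products

### 5.1. Trapped nodes

Put $C_*=4dK$. Fix a node, a size $S$, and a target label $\delta'\in[1/T,\delta)$. We say that the node is *trapped* by a vector $e$ if, for some positive integer $q\le C_*/\delta'$,
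$$e\in z+q^{-1}\mathbb Z^2,\qquad|e\times v|\le e^{-8S},\qquad|e\times u|\le e^{-8S}.$$
The divisibility argument in the next proof is related to the Liouville construction of [CHM].

**Lemma 5.1.** *If the node is not trapped, then for each $B$ at least $B/\log^2T$ integers $b\in[B,2B)$ are admissible.*

*Proof.* Let $R=\lceil y/\delta'\rceil\le T$. Dirichlet's theorem gives a primitive point with $1\le m\le R$ and $|m\rho_b-a|\le\delta'/y$. It also gives a point with $1\le m\le e^{11S}$ and $|m\rho_b-a|\le e^{-11S}$. If $b$ is not admissible, the second is a multiple of the first. In that case $\rho_b$ is within $e^{-11S}$ of a fraction with denominator at most $R$.

Suppose the conclusion fails for some $B$. Then two consecutive values of $b$ are not admissible. It follows that $d/y$ and $\alpha/y$ are within $O(e^{-9S})$ of fractions with denominator at most $R^2$. Both numbers are $O(T)$. Hence $(\alpha,y)$ is within $e^{-8S}$ of a point $(i/q,j/q)$ with
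$$\gcd(i,j,q)=1,\qquad1\le j,q\le T^{O(1)}.$$
For every $b\in[B,2B)$, the number $\rho_b$ is then within $e^{-5S}$ of $(i+dbq)/j$. If $b$ is not admissible, this fraction must be the one found above, so its reduced denominator is at most $R$.

The integer $d_0=\gcd(i,j,dq)$ divides $d$. The condition $\gcd(j,i+dbq)=d_0$ excludes at most one residue class of $b$ for each prime dividing $j$. It therefore holds for
$$\gtrsim B\prod_{p\mid j}(1-1/p)\gtrsim B/\log T$$
values of $b$ in $[B,2B)$. One of these is not admissible, so $j\le dR$. This gives
$$q\le2dR/y\le C_*/\delta'.$$
The node is then trapped by $e=w-(iv+ju)/q$, contrary to hypothesis. ∎

### 5.2. The tree

Suppose we are given a size $S(v)\ge100T^{1/4}$ for each node, and a nonincreasing function $\eta(T)\ge1/T$ that tends to $0$. Let $\Delta(T)$ be the least power of $2$ that is at least
$$\max\bigl(\eta(T),\ 2C_*/Q(T)\bigr).$$

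We first choose the root. The directions of the vectors in $z+d\mathbb Z^2$ are dense. At most one of them is rational, since $z\notin\mathbb Q^2$. So a given arc contains in its interior the irrational direction of some such $w$. The values $w\times v$ on loops are dense in $\mathbb R$. Hence there are arbitrarily long nodes with label $\delta_0$ whose intervals lie in the arc. Take one with $\Delta(T)\le\delta_0$ as the root.

At each node we apply the following rules, with trapping defined using $S=S(v)$.

1. If $\delta>\Delta(T)$ and no target is pending, set the target $\delta'=\Delta(T)$.
2. If a target is pending and the node is not trapped, make a *lowering step*. It has size $S(v)$ and new label $\delta'$, and it clears the target.
3. Otherwise make a *holding step*, of size $S(v)/100$ and with unchanged label. If a target is pending and the node is trapped by $e$, omit the value of $b$, if there is one, for which $2J_b$ contains the direction of $e$.

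In (4.2) we can take $p=\frac12$ for holding steps and $p=1/\log^2T$ for lowering steps. Labels never increase along a branch, and they always satisfy $\delta\ge\Delta(T)$.

Along a branch, write $T_n$ and $\delta_n$ for the data of generation $n$, and put
$$n^\sharp=1+\min\{m:T_m\ge5T_{n+1}\}.$$

**Lemma 5.2.** *We have $\delta_m\le\Delta(T_n)$ whenever $m\ge n^{\sharp\sharp}$.*

*Proof.* We show that a target $\delta'$ set at generation $n$ is attained by generation $n^\sharp$.

Suppose a node $v$ is trapped by $e$, and let $v'=av+mu$ be a child, with complementary basis vector $u'$. Write $S=S(v)$. The step is a holding step, so
$$|a|,|m|\lesssim|v'|/|v|\le e^{S/4}.$$
Also $|e|\le2|v|e^{-8S}$ and $|e\times u'|\le|e\times v'|+|e|/|v'|$. Hence $|e\times v'|$ and $|e\times u'|$ are at most $e^{-7S}$.

If $v'$ is trapped by $e'$, then $e-e'$ is a rational vector with denominator $O(T^2)$. Its cross-products with the basis $v',u'$ are at most $2e^{-T^{1/4}}$, so $e=e'$. Thus a run of trapped nodes is trapped by a single vector $e$.

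Let such a run start at generation $n$. The denominator $q$ of the trap satisfies $q\le C_*/\delta'<Q(T_n)$, so
$$|e|\ge\|qz\|/q\ge e^{-2T_n}.$$
By rule 3, the direction of $e$ lies outside $2J_b$, while all later nodes of the branch have directions in $J_b$. For $m>n$ this gives
$$|e\times v_m|\ge|e|\,|v_m|\,e^{-2T_{n+1}}\ge e^{T_m-4T_{n+1}}.$$
The right side exceeds $1$ once $T_m\ge5T_{n+1}$. The run has ended by then, and a lowering step follows.

Finally, any target pending at generation $n$ is cleared by generation $n^\sharp$. At that point either the label is at most $\Delta(T_n)$, or a new target at most $\Delta(T_n)$ is set. The new target is attained by generation $n^{\sharp\sharp}$. ∎

## 6. Hausdorff measure $\infty$

It remains to choose $S$ and $\eta$ so that Lemma 4.2 applies.

*Proof of the measure $\infty$ part of Theorem 1.1.* With $C$ as in (2.1), take
$$S(v)=\frac{g(T)}{2500\,C},\qquad\eta(T)=T^{-0.9}.$$
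Since $g\ge s$, (4.2) shows that every step gains at least $0.05\log T$. In particular, $G\to\infty$.

We check (4.3) in two cases. If $g(T)\ge2s(T)$, then $T+25S\le\varphi^{-1}(T)$. The expression in (4.3) is then at least $G(v)$.

If $g(T)<2s(T)$, then by (2.1) every earlier step has increased $\log|v|$ by at most $s(T)/50$. Far enough along the branch, at least $20T/s(T)$ steps therefore start in $[T/2,T)$. Hence
$$G(v)\ge0.8\,s(T)-O(1),\qquad\text{whereas}\qquad\varphi(T+25S)\le T+s(T)/50.$$
This proves (4.3).

Next, $T_{n+1}-T_n\asymp g(T_n)$. By (2.1), only boundedly many steps start in each interval $[\tau_m,\tau_{m+1})$. Moreover,
$$T_{n+1}\lesssim ng(T_n),\qquad T_{n+1+k}-T_{n+1}\gtrsim kg(T_n),$$
so $n^\sharp=O(n)$. Lemma 5.2 and the monotonicity of the labels now give
$$\sum_n\delta_n\lesssim1+\sum_n\Delta(T_n)\lesssim1+\sum_m\tau_m^{-0.9}+\sum_m\frac1{Q(\tau_m)}.$$
The first sum on the right converges because $\tau_m\gtrsim m^2$ by (2.2). The second converges by (1.1). Lemma 4.2 completes the proof. ∎

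*Proof of the measure $\infty$ part of Theorem 1.2.* The function $F$ increases with $x$ and decreases with $Q$, and it satisfies
$$F(2x,Q)\le8F(x,Q),\qquad x^3\le F(x,Q)\lesssim x^3+x/Q.\tag{6.1}$$
Where $Q\le T^{3/4}$, we have $F(s',Q)\lesssim1/(Qs)$. Elsewhere $F(s',Q)\lesssim T^{-6/5}$. So, with
$$\omega=\chi+s,\qquad\kappa=\omega',$$
the two conditions in (1.2) imply
$$\int^\infty F(\kappa,Q)\,dT<\infty.\tag{6.2}$$
As $\kappa$ is nonincreasing, (6.1) and (6.2) show that $\kappa=o(T^{-1/3})$. Also $\kappa\ge(\log T)/(2s)$.

For a large constant $\xi_0$, take
$$\eta=\xi_0\kappa^2,\qquad S(v)=\frac{\log\xi}{500\,\kappa(T)},\qquad\text{where }\ \xi=\frac{\delta}{\kappa(T)^2}\in[\xi_0,T].$$
Then $100T^{1/4}\le S(v)\le s(T)/250$.

Every step increases $\omega(T)$ by at most $25S\kappa=\frac1{20}\log\xi$. By (4.2), a holding step gains at least $\frac12\log\xi$ if $\xi_0$ is large. A lowering step loses at most $O(\log T)$. There are only $O(\log T)$ lowering steps before $v$, because labels are powers of $2$ in $[1/T,1]$. Therefore
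$$G(v)\ge10\,\omega(T)-O(\log^2T).$$
By concavity, $\varphi(T+25S)\le T+4\omega(T)$. This proves (4.3).

Here $T_{n+1}\le2T_n$. So Lemma 5.2 gives $\delta_n\le\Delta(T_n/C_2)$ for all large $n$, with a constant $C_2$. Since $T_{n+1}-T_n\asymp S(v_n)$,
$$\delta_n\lesssim(T_{n+1}-T_n)\,\frac{\kappa(T_n)\,\delta_n}{\log\bigl(\delta_n/\kappa(T_n)^2\bigr)}.$$
The expression $\kappa\delta/\log(\delta/\kappa^2)$ increases in both variables in the range $\delta\ge\xi_0\kappa^2$. It is $O(F(\kappa,Q))$ when $\delta\asymp\max(\kappa^2,1/Q)$. Consequently
$$\delta_n\lesssim(T_{n+1}-T_n)\,F\bigl(\kappa(T_n/C_2),Q(T_n/C_2)\bigr).$$
The function $F(\kappa(T),Q(T))$ is nonincreasing in $T$. Hence (6.2) and $T_{n+1}\le2T_n$ give $\sum\delta_n<\infty$. Lemma 4.2 completes the proof. ∎

*Verification of the table.* For the first four rows, the recursion for $\tau_n$ gives, respectively,
$$N_h(T)\asymp\log^*T,\qquad\log\log T,\qquad\log T,\qquad T^{1-a}.$$
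In the fifth row with the plus sign, $g\asymp s$. With the minus sign, $\chi'\lesssim s'$, so the integral condition in (1.2) follows from the series condition.

In the last row, $\chi'\asymp T^{a-1}$. Choose $a'$ with $a<a'<2-2a$. On the set where $Q\ge T^{a'}$, both $F(\chi',Q)$ and $T^{a-1}/(Q\log T)$ are integrable, by (6.1). Elsewhere they are comparable. Now apply Lemma 2.1 with $N(T)=\int^Tx^{a-1}\,dx/\log x$. The resulting series dominates the series in (1.2). ∎

*Proof of Corollary 1.3.* If the series converges, the measure $\mu$ constructed for $h=L^{-2}$ satisfies $\mu(J)\lesssim\log^{-2}(1/|J|)$. It therefore has finite logarithmic energy. If the series diverges, $\mathrm{NE}$ is null for $h=L^{-1}$, and such sets have capacity zero [Ca, §IV]. ∎

*Proof of Corollary 1.4.* The series in (1.2) converges, and $Q(T)\ge e^{cT}$ for some $c>0$ and all large $T$. By (6.1), the integral in (1.2) converges exactly when $\int^\infty\chi'^3$ does. For the stated gauge, $\chi'(T)^3\asymp T^{-1}(\log T)^{-3a}$. ∎
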